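\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rd}[1]{\left\lfloor #1\right\rceil}

\title{The decryption failure probability of ML-KEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decryption failure probability of ML-KEM (Kyber), the key encapsulation mechanism of FIPS 203, under ideal sampling. Decryption fails when the random polynomial
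\[
Z=e^Tr-s^T\big(e_1+c_u(u)\big)+e_2+c_v(v)
\]
has a large coefficient. Here $s,e,r,e_1,e_2$ have small independent coefficients, while the rounding errors $c_u(u)$ and $c_v(v)$ are functions of these variables and of a public random matrix. The published failure rates $2^{-138.8}$, $2^{-164.8}$ and $2^{-174.8}$ are computed as if the rounding errors were independent. We prove that this model is accurate for all three parameter sets, from above and from below, conditionally on the key, and simultaneously for all messages. The largest discrepancy over messages has mean at most $2^{-159}$, $2^{-193}$ and $2^{-206}$ respectively. This yields the $\delta$-correctness required in the security proofs, where the message may depend on the secret key. The main tool is an uncertainty principle for randomly permuted vectors.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textbf{Key words} ML-KEM; Kyber; Decryption failure; Random bilinear form; Large deviations; Uncertainty principle

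\textbf{2020 AMS Classification:} 94A60, 60F10, 11T71}}

\section{Introduction}

Lattice-based encryption hides a message under noise, and decryption succeeds only if the noise stays small. In ML-KEM \cite{fips}, the standardized version of the Kyber scheme of Bos et al.\ \cite{kyber}, the ciphertext $(u,v)$ is rounded before it is sent. The receiver then faces the noise
\begin{equation}\label{eq:intro}
Z=e^Tr-s^T\big(e_1+c_u(u)\big)+e_2+c_v(v),
\end{equation}
a polynomial with $256$ integer coefficients. The variables $s,e$ belong to the key, the variables $r,e_1,e_2$ are chosen by the sender, and $c_u(u),c_v(v)$ are the rounding errors. A bit of the message can be lost only if the corresponding coefficient of $Z$ is at least $832$ in absolute value.

The probability of this event matters because failures reveal information about the secret key (see D'Anvers et al.\ \cite{danvers}). Let $\delta(A,s,e;m)$ be the failure probability for the message $m$, given the key, which also contains a public matrix $A$. Proofs of chosen-ciphertext security involve the correctness error of Hofheinz, H\"ovelmanns and Kiltz \cite{hhk},
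\begin{equation}\label{eq:delta}
\delta=\E\max_m\delta(A,s,e;m),
\end{equation}
in which the message may depend on the secret key. For a machine-checked security proof of ML-KEM, see Almeida et al.\ \cite{almeida}.

The customary estimate of $\delta$ replaces the rounding errors in (\ref{eq:intro}) by independent ones. Each coefficient of $Z$ then becomes a sum of independent variables, whose law is found by convolution. This gives the rates
\begin{equation}\label{eq:published}
2^{-138.8},\qquad 2^{-164.8},\qquad 2^{-174.8}
\end{equation}
listed in \cite{fips} for ML-KEM-512, ML-KEM-768 and ML-KEM-1024. The replacement was originally justified by the pseudorandomness of the ciphertext. That argument does not apply to an event which involves the secrets, and Kreuzer \cite{kreuzer} found the gap while formalizing the proof. Barbosa, Kannwischer, Lim, Schwabe and Strub \cite{barbosa} verified the heuristic computation, obtained a provable bound of about $2^{-80}$ for ML-KEM-768, and left the justification of the heuristic rates as an open problem. Fang, Wang and Zhao \cite{fang} studied the dependence on the key by sampling matrices.

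The closest earlier work is that of Duriez and Tommasini \cite{dt}. They build on a certified bound of $2^{-127}$ by Qayyum and Bezzateev (see \cite[Section 2.4]{dt}), and prove the upper bound $2^{-164.81}$ for ML-KEM-768 and a message fixed independently of the key. Their proof uses exact convolutions and an exhaustive lattice enumeration. As they point out, it gives neither the true failure rate nor a bound for adaptively chosen messages such as (\ref{eq:delta}). We know of no earlier bound near (\ref{eq:published}) for the other two parameter sets.

We show here that the independent model is accurate key by key. If $\delta^\circ(s,e;m)$ denotes its prediction, which does not involve $A$, then
\begin{equation}\label{eq:main intro}
\E\max_m\big|\delta(A,s,e;m)-\delta^\circ(s,e;m)\big|\le 2^{-159},\quad 2^{-193},\quad 2^{-206}
\end{equation}
for the three parameter sets. Each bound is less than $2^{-20}$ times the corresponding rate in (\ref{eq:published}). Up to these errors, (\ref{eq:main intro}) identifies both $\delta$ and the failure rate of an honest encapsulation. For ML-KEM-768 they are $2^{-165.01}$ and $2^{-165.12}$. As in \cite{dt}, we assume ideal sampling, which amounts to treating the hash functions as random functions. No hardness assumption is made, and the constants in the proof are short finite sums.

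The proof expands the conditional failure probability in a Fourier series in the vector $A^Tr$. Averaging the square over $A$, as in the leftover hash lemma (Impagliazzo, Levin and Luby \cite{ill}, and Micciancio \cite{micciancio} for rings), suppresses every frequency whose number-theoretic transform has large support. The other frequencies are controlled by symmetry. A single coefficient of $Z$ is a symmetric function of the coordinates, so its Fourier weights, once averaged over the secrets, are invariant under all permutations of the coordinates. These permutations do not respect the ring structure, and we show that a random permutation of \emph{any} nonzero vector is very unlikely to have a transform with small support.

We proceed as follows. Section \ref{Sec:model} defines the noise and the independent model. Section \ref{Sec:spectra} proves the uncertainty principle for random permutations. In Section \ref{Sec:tilt} we pass to a measure adapted to the failure event, and in Section \ref{Sec:single} we compare the two models for one coefficient. The main result, Theorem \ref{Thm:main}, is in Section \ref{Sec:main}. Section \ref{Sec:correct} translates it into the usual notions of correctness; a reader interested mainly in the conclusions can go from Section \ref{Sec:model} directly to Corollary \ref{Cor:delta} and Example \ref{Eg:768}. Section \ref{Sec:constants} evaluates the constants.

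\section{The decryption noise and the independent model}\label{Sec:model}

Throughout, $q=3329$, $n=256$, $R=\Z[X]/(X^n+1)$ and $R_q=R/qR$. We identify $R^k$ with $\Z^N$ and $R_q^k$ with $\F_q^N$, where $N=kn$, by listing coefficients. We write $\ip{x}{y}=\sum_lx_ly_l$, $\rd{x}=\lfloor x+1/2\rfloor$ and $\chi(x)=\exp(2\pi\mathrm{i}x/q)$. The centered binomial law $\mathcal{B}_\eta$ is the law of $\mathrm{Bin}(2\eta,1/2)-\eta$. The parameters are as follows, the last column being explained in Remark \ref{Rem:coef}.
\begin{center}
\begin{tabular}{lccccc}
 & $k$ & $\eta$ & $d_u$ & $d_v$ & $\tau$\\ \hline
ML-KEM-512 & 2 & 3 & 10 & 4 & 728\\
ML-KEM-768 & 3 & 2 & 10 & 4 & 728\\
ML-KEM-1024 & 4 & 2 & 11 & 5 & 780
\end{tabular}
\end{center}

Compression to $d$ bits followed by decompression maps $x$ to $\rd{2^{-d}q\rd{2^dx/q}}=x+c_d(x)$. If $\xi_d(x)\in[-1664,1664]$ is the integer congruent to $-2^dx$ modulo $q$, then
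\begin{equation}\label{eq:round}
c_d(x)=\rd{2^{-d}\xi_d(x)}.
\end{equation}
Since $\xi_d$ is a bijection from $\F_q$ to $\{-1664,\dots,1664\}$, the level sets of $c_d$ are intervals in the variable $\xi_d$. For $d=10$ the values $-2,\dots,2$ are taken on intervals of lengths $128,1024,1024,1024,129$. For $d=11$ the values $-1,0,1$ are taken on intervals of lengths $640,2048,641$. Moreover $|c_4|\le104$ and $|c_5|\le52$. We write $c_u=c_{d_u}$ and $c_v=c_{d_v}$, and apply these maps coefficientwise.

\begin{Def}\label{Def:scheme}
The \emph{key} consists of a uniform matrix $A\in R_q^{k\times k}$ and of $s,e\in R^k$ with $\mathcal{B}_\eta$ coefficients. The \emph{coins} consist of $r\in R^k$ with $\mathcal{B}_\eta$ coefficients and of $e_1\in R^k$, $e_2\in R$ with $\mathcal{B}_2$ coefficients. The matrix and all the coefficients are independent. For a message $m\in\{0,1\}^n$, viewed as a polynomial, put
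\[
u=A^Tr+e_1,\qquad v=(As+e)^Tr+e_2+1665\,m\pmod q.
\]
The \emph{noise} is the element of $R$ given by
\[
Z=G+c_v(v),\qquad G=e^Tr-s^T\big(e_1+c_u(u)\big)+e_2.
\]
\end{Def}

The receiver computes $v+c_v(v)-s^T(u+c_u(u))=1665\,m+Z$ modulo $q$, and reads a coefficient as $1$ when it lies in $[833,2496]$. Hence bit $i$ is wrong if and only if $Z_i\in D_{m_i}$, where
\[
D_0=\Z\setminus\big([-832,832]+q\Z\big),\qquad D_1=\Z\setminus\big([-832,831]+q\Z\big).
\]
Note that $D_0\subset D_1\subset\{x:|x|\ge832\}$, and that $Z_i$ depends on $m$ only through $m_i$. The quantity in (\ref{eq:delta}) is
\[
\delta(A,s,e;m)=\P\big(Z_i\in D_{m_i}\text{ for some }i\mid A,s,e\big).
\]

\begin{Def}\label{Def:model}
Let $U$ be uniform on $\F_q$. Let $C_u\in R^k$ and $C_v\in R$ have coefficients distributed as $c_u(U)$ and $c_v(U)$ respectively, independent of each other and of everything else. The \emph{independent model} is
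\[
Z^\circ=G^\circ+C_v,\qquad G^\circ=e^Tr-s^T(e_1+C_u)+e_2.
\]
Its predictions are
\[
\delta^\circ(s,e;m)=\sum_{i=0}^{n-1}\P(Z^\circ_i\in D_{m_i}\mid s,e),\qquad
\delta_b=n\,\P(Z^\circ_0\in D_b),\qquad
\delta_H=n\,\P(|Z^\circ_0|\ge832).
\]
\end{Def}

Thus $\delta_0\le\delta_1\le\delta_H$. The rates (\ref{eq:published}) are the values of $\delta_H$, with the exponent rounded to one decimal. They are not used in any proof below.

\begin{Rem}\label{Rem:coef}
For $x,y\in R^k$ one has $(x^Ty)_i=\ip{T_ix}{y}$, where $T_i$ is a signed permutation matrix which, in each of the $k$ components, moves position $j$ to position $i-j$ modulo $n$. Put $\sigma=-T_is$ and $\rho=T_ie$. These vectors again have independent $\mathcal{B}_\eta$ coordinates, and with $w=A^Tr$,
\begin{equation}\label{eq:coef}
\begin{aligned}
G_i&=\ip{\rho}{r}+\ip{\sigma}{e_1+c_u(w+e_1)}+e_{2,i},\\
v_i&=\ip{\rho}{r}-\ip{\sigma}{w}+e_{2,i}+1665\,m_i\pmod q.
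\end{aligned}
\end{equation}
The same substitution shows that the law of $Z_i^\circ$ does not depend on $i$. Since $\tau=832-\max|c_v|$, the event $\pm Z_i\ge832$ forces $\pm G_i\ge\tau$, and likewise in the independent model.
\end{Rem}

\section{Spectra and random permutations}\label{Sec:spectra}

Let $\Omega$ be the set of the $128$ primitive $256$-th roots of unity in $\F_q$. Then $X^n+1=\prod_{\zeta\in\Omega}(X^2-\zeta)$ with irreducible factors, so $R_q$ is the product of the fields $K_\zeta=\F_q[X]/(X^2-\zeta)$. For $y\in R_q^k$, let $y[\zeta]\in K_\zeta^k$ be its reduction modulo $X^2-\zeta$.

\begin{Def}
The \emph{spectrum} of $y\in R_q^k$ is $S(y)=\{\zeta\in\Omega:y[\zeta]\ne0\}$. We call $y$ \emph{regular} if $S(y)=\Omega$, and \emph{singular} otherwise. A \emph{strand} of $y$ is the sequence of the $128$ even-indexed, or of the $128$ odd-indexed, coefficients of one component of $y$.
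\end{Def}

There are $2k$ strands. Since $\sum_{\zeta\in\Omega}\zeta^t=0$ for $0<|t|<128$, Fourier inversion shows that each strand has the form
\begin{equation}\label{eq:strand}
t\mapsto\sum_{\zeta\in S(y)}a_\zeta\zeta^{-t},\qquad 0\le t<128,\quad a_\zeta\in\F_q.
\end{equation}
We shall use the following consequence of the Vandermonde determinant, familiar from BCH decoding (Massey \cite{massey}) and from the uncertainty principle of Donoho and Stark \cite{ds}:
\begin{equation}\label{eq:vander}
\parbox{0.82\textwidth}{a nontrivial linear combination of at most $j$ geometric sequences with distinct nonzero ratios does not vanish at $j$ consecutive integers.}
\end{equation}

\begin{Eg}\label{Eg:one point}
If one strand of $y$ is $t\mapsto\zeta^{-t}$ and the others are zero, then $S(y)=\{\zeta\}$. This small spectrum depends on the order of the entries, as the next result shows.
\end{Eg}

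\begin{Pro}\label{Pro:uncertainty}
Let $y\in\F_q^N$ be nonzero, and let $\pi$ be a uniform random permutation of the $N$ coordinates. Then for $1\le j\le42$,
\[
\P\big(|S(\pi y)|\le j\big)\le\binom{N_j}{\ell_j}^{-1},\qquad\text{where}\quad N_j=2k(128-2j),\quad\ell_j=\lfloor128/j\rfloor-2.
\]
\end{Pro}

\begin{proof}
Let $V=\{x\ne0:|S(x)|\le j\}$. Call the first $2j$ positions of all the strands the head, and the remaining $N_j$ positions the tail. Two elements of $V$ with the same head are equal, by (\ref{eq:strand}) and (\ref{eq:vander}), because the spectrum of their difference has at most $2j$ points.

We claim that for $x\in V$ and $a\in\F_q$, at least $\ell_j$ entries of the tail of $x$ differ from $a$. Suppose that $a=0$. Some strand of $x$ is nonzero, so it does not have $j$ consecutive zeros, and its last $128-2j$ entries include at least $\lfloor(128-2j)/j\rfloor=\ell_j$ nonzero ones. Suppose that $a\ne0$. Since $1\notin\Omega$, subtracting $a$ from any strand gives a nontrivial combination of at most $j+1$ geometric sequences. With $t=(128-2j)/(j+1)\ge1$, the number of tail entries different from $a$ is therefore at least $2k\lfloor t\rfloor\ge2t\ge\ell_j$. This proves the claim.

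Now condition on the head of $\pi y$. The tail is uniform among the distinct arrangements of a known multiset, and at most one arrangement puts $\pi y$ in $V$. If there is one, every value has multiplicity at most $N_j-\ell_j$. Some set of values then has total multiplicity $\ell\in[\ell_j,N_j-\ell_j]$. Indeed, take a single value of multiplicity at least $\ell_j$ if there is one. Otherwise add values until the total first reaches $\ell_j$, at which point it is less than $2\ell_j\le N_j-\ell_j$. These values can occupy any $\ell$ positions, so there are at least $\binom{N_j}{\ell}\ge\binom{N_j}{\ell_j}$ arrangements.
\end{proof}

For the rest of the paper, set
\[
(\beta,\omega)=(1/3,\,2^{-40})\ \text{ if }k=2,\qquad(\beta,\omega)=(0.38,\,2^{-50})\ \text{ if }k\ge3,\qquad\lambda=\beta^{2(k-1)}.
\]

\begin{Cor}\label{Cor:exchangeable}
If $\nu$ is a nonnegative measure on $\F_q^N$, of total mass at most $1$ and invariant under permutations of the coordinates, then
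\[
\sum_{y\ne0}\nu(y)\lambda^{|S(y)|}\le\omega^2.
\]
\end{Cor}

\begin{proof}
By invariance it suffices to bound $\E\lambda^{|S(\pi y)|}$ for a fixed $y\ne0$. Proposition \ref{Pro:uncertainty} with $j=8,12,16,21,25$ gives
\[
\E\lambda^{|S(\pi y)|}\le\frac{\lambda}{\binom{224k}{14}}+\frac{\lambda^{9}}{\binom{208k}{8}}+\frac{\lambda^{13}}{\binom{192k}{6}}+\frac{\lambda^{17}}{\binom{172k}{4}}+\frac{\lambda^{22}}{\binom{156k}{3}}+\lambda^{26}.
\]
For $k=2$ the six terms are less than $2^{-89}$, $2^{-82.7}$, $2^{-83.1}$, $2^{-82.9}$, $2^{-91}$ and $2^{-82.4}$. For $k\ge3$ the first is less than $2^{-100.5}$ and each of the others is less than $2^{-109}$.
\end{proof}

\section{Exponential tilting}\label{Sec:tilt}

We need errors that are small compared with the probability of a very rare event. We obtain them by first extracting a Chernoff bound.

Let $z=5/4$ if $k=2$, and $z=4/3$ if $k\ge3$. For integers $|j|\le\eta$ and $x\in\F_q$, define
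\[
g_j(x)=\sum_{a=-2}^2\mathcal{B}_2(a)\,z^{j(a+c_u(x+a))},\qquad
\gamma(j)=\Big(\frac1q\sum_{x\in\F_q}g_j(x)^2\Big)^{1/2}.
\]
With $J,J'$ independent of law $\mathcal{B}_\eta$, put
\[
M=\E\gamma(J)\;\E z^{JJ'},\qquad B_0=z^{-\tau}\,\E z^{e_{2,0}},\qquad B=B_0M^N.
\]
The following bounds are verified in Section \ref{Sec:constants}.

\begin{Lem}\label{Lem:constants}
We have $\E\gamma(J)\ge1$, $M\le1.15$ and $\E\max_xg_J(x)\le1.36$. For $k=2,3,4$ respectively, $B\le2^{-131}$, $2^{-155}$, $2^{-168}$.
\end{Lem}

In this section and the next, we fix an index $i$, a bit $m_i$, and a set of integers $D\subset[832,\infty)$. Sets $D\subset(-\infty,-832]$ are treated in the same way with $1/z$ in place of $z$. This exchanges $g_j$ and $g_{-j}$ and, by symmetry of the binomial laws, changes none of the bounds.

Regard $w\in\F_q^N$ in (\ref{eq:coef}) as a free variable. Let $h(w)=h_{\sigma,\rho,r}(w)$ be the probability, over $e_1$ and $e_2$ only, that $G_i+c_v(v_i)\in D$. Thus
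\[
\P(Z_i\in D\mid A,s,e,r)=h(A^Tr).
\]
Factor $h$ as
\[
h=Lf,\qquad L=B_0\,z^{\ip{\rho}{r}}\prod_{l=1}^N\gamma(\sigma_l).
\]
The indicator of the event is at most $z^{G_i-\tau}$. Averaging this over $e_1,e_2$ gives
\begin{equation}\label{eq:f bound}
0\le f(w)\le\prod_{l=1}^N\frac{g_{\sigma_l}(w_l)}{\gamma(\sigma_l)},\qquad\text{and hence}\qquad q^{-N}\sum_wf(w)^2\le1.
\end{equation}
Since the coordinates of $e_1$ are i.i.d., (\ref{eq:coef}) also shows that for every permutation $\pi$,
\begin{equation}\label{eq:symmetry}
f_{\pi\sigma,\pi\rho,\pi r}(\pi w)=f_{\sigma,\rho,r}(w).
\end{equation}

We have $\E L=B$. Define the probability $\Q$ by $d\Q=(L/B)\,d\P$. Bayes' formula gives, for any function $F$ of $(A,s,e,r)$,
\begin{equation}\label{eq:bayes}
\E\big|\E[LF\mid A,s,e]\big|=B\,\E_\Q\big|\E_\Q[F\mid A,s,e]\big|.
\end{equation}
Under $\Q$, the matrix $A$ is uniform, the three objects $A$, $\sigma$ and $(\rho,r)$ are independent, and the triples $(\sigma_l,\rho_l,r_l)$ are i.i.d. Let $\Q_\rho$ be the conditional law of $r$ given the key. Under $\Q_\rho$ the variables $r_l+\eta$ are independent with laws $\mathrm{Bin}(2\eta,p_l)$, where $p_l=z^{\rho_l}/(1+z^{\rho_l})\in[1/3,2/3]$.

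Let $\Reg$ denote the event that $r$ is regular modulo $q$.

\begin{Lem}\label{Lem:anti}
For every $\rho$:
\begin{enumerate}[(i)]
\item $\Q_\rho(r\in V)\le\beta^{\,\mathrm{codim}\,V}$ for every linear subspace $V$ of $\F_q^N$;
\item $\Q_\rho(\Reg^c)\le1.15\,\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) This is the argument of Odlyzko \cite{odlyzko}. On $V$, some $\mathrm{codim}\,V$ coordinates are determined by the others, so it suffices that every atom of $r_l$ has mass at most $\beta$. If $k=2$, the atoms of $\mathrm{Bin}(6,p)$ with $p\in[1/3,2/3]$ have mass at most $80/243$. If $k\ge3$, then $\max(p_l,1-p_l)\in\{1/2,4/7,16/25\}$, and the largest mass is $4(16/25)^3(9/25)<0.38$.

(ii) Fix $\zeta\in\Omega$ and $a\in\F_q\setminus\{0\}$. The elements $\pm\zeta^t$, $0\le t<128$, form a multiplicative subgroup. The Gauss sum bound says that the sum of $\chi(ax)$ over a subgroup has modulus at most $\sqrt q$. Hence
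\[
\sum_{t=0}^{127}\big(1-\cos(2\pi a\zeta^t/q)\big)\ge128-\sqrt q/2>99.
\]
The characteristic function of $r_l$ at $\varphi$ has modulus
\[
\big(1-2p_l(1-p_l)(1-\cos\varphi)\big)^\eta\le\exp\big(-\tfrac89(1-\cos\varphi)\big).
\]
By Fourier inversion, a given strand $(x_t)$ of $r$ satisfies $\sum_tx_t\zeta^t=0$ with probability at most $1/q+\exp(-88)$. The equation $r[\zeta]=0$ requires this of $2k$ independent strands. Therefore $\Q_\rho(\Reg^c)\le128(1/q+\exp(-88))^{2k}\le1.15\,\omega$.
\end{proof}

\section{Comparison for a single coefficient}\label{Sec:single}

Write $\widehat f(y)=q^{-N}\sum_wf(w)\chi(-\ip{y}{w})$, and similarly for $h$. We first replace $h(A^Tr)$ by $\widehat h(0)$, which amounts to making $w$ uniform and independent of the other variables. We then make the rounding error of $v$ independent as well.

\subsection{Regular vectors}

\begin{Pro}\label{Pro:regular}
We have
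\[
\E\Big|\E\big[(h(A^Tr)-\widehat h(0))1_\Reg\mid A,s,e\big]\Big|\le\omega B.
\]
\end{Pro}

\begin{proof}
By (\ref{eq:bayes}), it suffices to prove that $\E_\Q|\Delta|^2\le\omega^2$, where
\[
\Delta=\sum_{r\text{ regular}}\Q_\rho(r)\sum_{y\ne0}\widehat f_{\sigma,\rho,r}(y)\,\chi(\ip{y}{A^Tr}).
\]
Let $\bar y$ be obtained from $y$ by the substitution $X\mapsto X^{-1}$. Then $S(\bar y)=\{\zeta^{-1}:\zeta\in S(y)\}$, and $\ip{y}{A^Tr}$ is the constant coefficient of $r^TA\bar y$. Two pairs $(r,y)$ and $(r',y')$ thus give the same character of $A$ if
\begin{equation}\label{eq:pairing}
r\,\bar y^{\,T}=r'\,\bar y'^{\,T}\quad\text{in }R_q^{k\times k},
\end{equation}
and orthogonal characters otherwise.

Fix a regular $r$ and $y\ne0$. For a regular $r'$, at most one $y'$ satisfies (\ref{eq:pairing}), as one sees in each field $K_\zeta$. If there is one, comparing column spaces shows that $r'[\zeta]\in K_\zeta\,r[\zeta]$ for every $\zeta\in S(\bar y)$. These conditions confine $r'$ to an $\F_q$-subspace of codimension $2(k-1)|S(y)|$. By Lemma \ref{Lem:anti}(i), the sum of $\Q_\rho(r')$ over all pairs $(r',y')$ with $r'$ regular that satisfy (\ref{eq:pairing}) is at most $\lambda^{|S(y)|}$.

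Now expand $|\Delta|^2$ and average over $A$. Only the terms satisfying (\ref{eq:pairing}) remain. This relation is symmetric, so the inequality $|ab|\le(|a|^2+|b|^2)/2$ gives
\[
\E_\Q\big[|\Delta|^2\mid s,e\big]\le\sum_{r}\Q_\rho(r)\sum_{y\ne0}|\widehat f_{\sigma,\rho,r}(y)|^2\lambda^{|S(y)|},
\]
where we have enlarged the outer sum to all $r$. Hence
\[
\E_\Q|\Delta|^2\le\sum_{y\ne0}\nu(y)\lambda^{|S(y)|},\qquad\nu(y)=\E_\Q|\widehat f_{\sigma,\rho,r}(y)|^2.
\]
The measure $\nu$ has mass at most $1$ by Parseval's identity and (\ref{eq:f bound}). It is invariant under permutations by (\ref{eq:symmetry}), because the triples $(\sigma_l,\rho_l,r_l)$ are i.i.d.\ under $\Q$. Corollary \ref{Cor:exchangeable} completes the proof.
\end{proof}

\begin{Rem}
Without the symmetry, frequencies like the one in Example \ref{Eg:one point} would limit this argument to the bound $\E_\Q|\Delta|^2\le\lambda$. With it, no individual Fourier coefficient has to be estimated.
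\end{Rem}

\subsection{Singular vectors}

The event $\Reg^c$ is much more likely than a decryption failure, so it cannot simply be discarded. Given $r$, the components of $A^Tr$ are independent and uniform on the ideal generated by the components of $r$. This fact is also the starting point of Qayyum and Bezzateev and of \cite{dt}. We use only that half of the coefficients at a time remain uniform.

\begin{Pro}\label{Pro:singular}
We have $\E[\widehat h(0)1_{\Reg^c}]\le1.15\,\omega B$ and $\E[h(A^Tr)1_{\Reg^c}]\le1.2\,\omega B$.
\end{Pro}

\begin{proof}
The first bound follows from $\widehat f(0)\le1$ and Lemma \ref{Lem:anti}(ii). For the second, we must bound $\E_\Q[f(A^Tr)1_{\Reg^c}]$.

Suppose first that $|S(r)|\ge64$. The ideal in question is generated by $P=\prod_{\zeta\notin S(r)}(X^2-\zeta)$, which has degree at most $128$ and a nonzero constant term. The map that sends a polynomial $a$ of degree less than $128$ to the lowest $128$ coefficients of $aP$ is triangular and invertible. So the lowest $128$ coefficients of a uniform element of the ideal are independent and uniform. Multiplication by $X^{128}$ shows the same for the highest $128$. Split the product in (\ref{eq:f bound}) into the low and the high coefficients of all $k$ components. The square of each half has mean $1$ over $A$, so by the Cauchy--Schwarz inequality the mean of $f(A^Tr)$ over $A$ is at most $1$. Singular vectors with $|S(r)|\ge64$ thus contribute at most $1.15\,\omega$.

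If $|S(r)|<64$, then $r[\zeta]=0$ on some set of $65$ roots. By Lemma \ref{Lem:anti}(i), this has $\Q$-probability at most $2^{128}\beta^{130k}$. Bound each factor in (\ref{eq:f bound}) by its maximum over $w_l$, whose $\Q$-mean is $\E\max_xg_J(x)/\E\gamma(J)\le1.36$. Since $\sigma$ is independent of $r$, these vectors contribute at most $2^{128}\beta^{130k}\,1.36^{256k}$. This is less than $2^{-56}$ if $k=2$ and less than $2^{-75}$ if $k\ge3$, hence less than $0.05\,\omega$.
\end{proof}

\subsection{The second rounding error}

Even for uniform $w$, the variables $G_i$ and $v_i$ are dependent. Duriez and Tommasini \cite[Section 8]{dt} remove this dependence for ML-KEM-768 by a Fourier expansion in $v_i$. We use the same idea, conditionally on the rounding errors of $u$.

\begin{Pro}\label{Pro:second}
We have $\E\big|\widehat h(0)-\P(Z_i^\circ\in D\mid s,e,r)\big|\le0.1\,\omega B$.
\end{Pro}

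\begin{proof}
Let $w$ in (\ref{eq:coef}) be uniform and independent of $(s,e,r,e_1,e_2)$. Then so is $u=w+e_1$, and we may take $C_u=c_u(u)$, so that $G_i=G_i^\circ$. Condition on $(s,e,r,e_1,e_2,C_u)$. This fixes $G_i$. The variables $\xi_{d_u}(u_l)$ are independent and uniform on the intervals described after (\ref{eq:round}), and modulo $q$,
\[
v_i=\text{constant}+2^{-d_u}\sum_l\sigma_l\,\xi_{d_u}(u_l).
\]

The uniform law on an interval of length $\ell$ has Fourier coefficients of modulus
\[
\frac{|\sin(\pi a\ell/q)|}{\ell\,|\sin(\pi a/q)|},\qquad a\in\F_q\setminus\{0\}.
\]
For $\ell\in\{1024,2048\}$ this is less than $0.86$. Indeed, it is less than $0.852$ if $\ell=1024$ and $a=\pm1$, and in all other cases the denominator exceeds $1.9$. Put $\kappa_l=0.86$ if $\sigma_l\ne0$ and the $l$-th interval has one of these two lengths, and $\kappa_l=1$ otherwise. Every nontrivial Fourier coefficient of the conditional law of $v_i$ has modulus at most $\prod_l\kappa_l$. So this law is within $q\prod_l\kappa_l$ of the uniform law in total variation. Both events under comparison require $G_i\ge\tau$. The quantity to be bounded is therefore at most
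\[
q\,\E\Big[z^{G_i-\tau}\prod_l\kappa_l\Big]=qB_0\big(\E[\kappa_1z^{W}]\big)^N,\qquad W=\rho_1r_1+\sigma_1(e_{1,1}+C_{u,1}).
\]

Now $\E z^W\le M$, since the mean of $g_j$ is at most $\gamma(j)$. Changing the signs of $\sigma_1$ and $\rho_1$ preserves $\kappa_1$ and reverses $W$, and $z^W+z^{-W}\ge2$. Hence $\E[\kappa_1z^W]\le M-\E(1-\kappa_1)$. For $k=2,3,4$ respectively,
\[
\E(1-\kappa_1)=0.14\cdot\frac{11}{16}\cdot\frac{3072}{3329},\qquad0.14\cdot\frac58\cdot\frac{3072}{3329},\qquad0.14\cdot\frac58\cdot\frac{2048}{3329}.
\]
Thus $N\,\E(1-\kappa_1)$ exceeds $45$ if $k=2$, and exceeds $55$ if $k\ge3$. The bound becomes
\[
qB\exp\big(-N\,\E(1-\kappa_1)/1.15\big)\le0.1\,\omega B.\qedhere
\]
\end{proof}

Adding the three estimates, we obtain:

\begin{Cor}\label{Cor:single}
For every $i$, either value of $m_i$, and every set $D$ contained in $[832,\infty)$ or in $(-\infty,-832]$,
\[
\E\Big|\P(\{Z_i\in D\}\cap\Reg\mid A,s,e)-\P(Z_i^\circ\in D\mid s,e)\Big|+\P(\{Z_i\in D\}\cap\Reg^c)\le3.5\,\omega B.
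\]
\end{Cor}

\section{The failure probability of ML-KEM}\label{Sec:main}

Corollary \ref{Cor:single} and a union bound already give an upper bound on the failure probability. For the lower bound, we need to know that two coefficients rarely fail together.

\begin{Lem}\label{Lem:pairs}
For $k=2,3,4$ respectively,
\[
\sum_{i<j}\P\big(|G_i^\circ|\ge\tau,\ |G_j^\circ|\ge\tau\big)\le2^{-194},\quad2^{-242},\quad2^{-220}.
\]
\end{Lem}

\begin{proof}
A variable $J$ of law $\mathcal{B}_\eta$ satisfies $\E\exp(xJ)\le\exp(\eta x^2/4)$. Let $C=c_u(U)$. Its law is at most $258/257$ times its symmetrization, and $\E C^{2a}\le(2048+257\cdot4^a)/3329\le(2a-1)!!$ for $a\ge1$. Therefore
\[
\E\exp(xC)\le\tfrac{258}{257}\,\E\cosh(xC)\le\tfrac{258}{257}\exp(x^2/2).
\]
Fix $i\ne j$ and two signs, and put $H=\pm G_i^\circ\pm G_j^\circ$ and $T=\pm T_i\pm T_j$. Since $(258/257)^N\le\exp(4)$,
\[
\E[\exp(tH)\mid s,e]\le\exp\Big(4+t^2+\frac{\eta t^2}{4}\|Te\|^2+t^2\|Ts\|^2\Big).
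\]

The matrix $T_i^TT_j$ has zero diagonal, so the eigenvalues $\mu_l$ of $T^TT$ lie in $[0,4]$ and have sum $2N$. If $\Gamma$ is an independent standard Gaussian vector and $0<4a\eta<1$, then
\[
\E\exp(a\|Ts\|^2)=\E\exp\big(\sqrt{2a}\,\ip{T^T\Gamma}{s}\big)\le\prod_l(1-a\eta\mu_l)^{-1/2}\le(1-4a\eta)^{-N/4},
\]
where the last step uses the convexity of $\mu\mapsto-\log(1-a\eta\mu)$. The same holds for $e$. Hence
\[
\P(H\ge2\tau)\le\exp(4+t^2-2\tau t)\big[(1-\eta^2t^2)(1-4\eta t^2)\big]^{-N/4}.
\]
With $t=1/5$, the right side is less than $2^{-211}$, $2^{-259}$ and $2^{-237}$ for $k=2,3,4$. There are fewer than $2^{17}$ choices of $i<j$ and of the signs.
\end{proof}

We can now prove the main result. Put
\[
\varepsilon=2^{-159},\quad2^{-193},\quad2^{-206}\qquad\text{for ML-KEM-512, ML-KEM-768, ML-KEM-1024}.
\]
By Lemma \ref{Lem:constants}, $2^{12}\omega B\le\varepsilon$ in each case.

\begin{Thm}\label{Thm:main}
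For each of the three parameter sets, with the key and the coins distributed as in Definition \ref{Def:scheme},
\[
\E\max_{m\in\{0,1\}^n}\big|\delta(A,s,e;m)-\delta^\circ(s,e;m)\big|\le\varepsilon.
\]
\end{Thm}

\begin{proof}
Let $F_{i,b}$ be the event that $Z_i\in D_b$ when $m_i=b$. Let $E_{ij}$ be the intersection of $\Reg$ with $\{|G_i|\ge\tau,\ |G_j|\ge\tau\}$. For every message $m$, the union bound on $\Reg^c$ and the Bonferroni inequalities on $\Reg$ give
\[
\Big|1_{\bigcup_iF_{i,m_i}}-\sum_i1_{F_{i,m_i}\cap\Reg}\Big|\le\sum_i1_{F_{i,m_i}\cap\Reg^c}+\sum_{i<j}1_{E_{ij}}.
\]
Take conditional expectations given the key, and sum over both values of each bit. We find that $|\delta(A,s,e;m)-\delta^\circ(s,e;m)|$ is at most
\begin{align*}
&\sum_{i,b}\Big|\P(F_{i,b}\cap\Reg\mid A,s,e)-\P(Z_i^\circ\in D_b\mid s,e)\Big|\\
&\qquad+\sum_{i,b}\P(F_{i,b}\cap\Reg^c\mid A,s,e)+\sum_{i<j}\P(E_{ij}\mid A,s,e).
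\end{align*}
This bound does not depend on $m$.

Split each $D_b$ into its positive and negative parts, and apply Corollary \ref{Cor:single} to the $1024$ choices of index, bit and sign. The first two sums together have mean at most $1024\cdot3.5\,\omega B\le7\varepsilon/8$.

Given a regular $r$, the vector $u$ is uniform and independent of $(s,e,e_1,e_2)$, so $G$ and $G^\circ$ have the same conditional law. By Lemma \ref{Lem:pairs}, the last sum has mean less than $\varepsilon/8$.
\end{proof}

\section{Expressing the result as $\delta$-correctness}\label{Sec:correct}

The notions of correctness in use differ in how much the message may depend on the other variables. The following corollary covers a message chosen from the key, a message chosen in advance, and a message chosen from both the key and the coins.

\begin{Cor}\label{Cor:delta}
For each of the three parameter sets:
\begin{enumerate}[(i)]
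\item The correctness error (\ref{eq:delta}) satisfies $|\delta-\delta_1|\le\varepsilon$, and in particular $\delta\le\delta_H+\varepsilon$. More strongly, the correctness error for a fixed matrix, $\delta(A)=\E[\max_m\delta(A,s,e;m)\mid A]$, satisfies $\E|\delta(A)-\delta_1|\le\varepsilon$.
\item For a fixed message with a proportion $\alpha$ of ones, the failure probability is within $\varepsilon$ of $(1-\alpha)\delta_0+\alpha\delta_1$. For an independent uniform message it is within $\varepsilon$ of $(\delta_0+\delta_1)/2$.
\item With probability at least $1-\delta_H-\varepsilon$ over the key and the coins, all $2^{256}$ messages decrypt correctly.
\end{enumerate}
\end{Cor}

\begin{proof}
Since $D_0\subset D_1$, the maximum of $\delta^\circ(s,e;m)$ is attained at $m=(1,\dots,1)$. This maximum is independent of $A$ and has mean $\delta_1$, so (i) follows from Theorem \ref{Thm:main}. Part (ii) follows from $\E\delta^\circ(s,e;m)=(1-\alpha)\delta_0+\alpha\delta_1$.

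For (iii), let $Z_i^{(b)}$ be the value of $Z_i$ when $m_i=b$. Since $2^d\cdot1665\equiv2^{d-1}$ modulo $q$, we have $\xi_d(x+1665)\ge\xi_d(x)-2^{d-1}$. By (\ref{eq:round}), $Z_i^{(1)}\ge Z_i^{(0)}-1$. Thus $Z_i^{(0)}\ge833$ implies $Z_i^{(1)}\ge832$, and $Z_i^{(1)}\le-833$ implies $Z_i^{(0)}\le-832$. If some message fails, it follows that $Z_i^{(1)}\ge832$ or $Z_i^{(0)}\le-832$ for some $i$. By Corollary \ref{Cor:single}, this has probability at most $\delta_H+512\cdot3.5\,\omega B$.
\end{proof}

\begin{Rem}\label{Rem:kem}
In \cite{fips}, the key and the coins are expanded from $256$-bit seeds. Suppose that the hash and expansion functions are independent random functions. An honest encapsulation then realizes Definition \ref{Def:scheme} with an independent uniform message, unless the seed of the coins equals the seed of $(s,e)$. If the message is recovered, the two shared keys agree. If it is not, they agree only if one of two further random $256$-bit strings equals the sender's key. So the decapsulation failure rate is within $\varepsilon+2^{-254}$ of $(\delta_0+\delta_1)/2$. We make no claim about the particular functions SHA-3 and SHAKE.
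\end{Rem}

\begin{Eg}\label{Eg:768}
Inserting the published values (\ref{eq:published}) of $\delta_H$ in Corollary \ref{Cor:delta}(i), and allowing for their rounding, gives
\[
\delta<2^{-138.7},\qquad\delta<2^{-164.7},\qquad\delta<2^{-174.7}
\]
for the three parameter sets. For ML-KEM-768, the exact convolutions in \cite[Section 8.2]{dt} give $\delta_0=2^{-165.244818\ldots}$ and $\delta_1=2^{-165.010081\ldots}$. Whether or not $Z_0^\circ$ is reduced modulo $q$ changes these numbers by at most $512Bz^{-1665}$, which is negligible. Hence, with exponents correct to four decimals, the correctness error is $\delta=2^{-165.0101}$ and the decapsulation failure rate is $2^{-165.1227}$.
\end{Eg}

\section{The numerical constants}\label{Sec:constants}

\begin{proof}[Proof of Lemma \ref{Lem:constants}]
Since $g_j+g_{-j}\ge2$, we have $\gamma(j)+\gamma(-j)\ge2$, and so $\E\gamma(J)\ge1$.

Let $d=d_u$ and $\xi=\xi_d(x)$. Then $\xi_d(x+a)=\xi-2^da+qt$ with $t=\rd{(2^da-\xi)/q}$, and (\ref{eq:round}) gives
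\[
a+c_d(x+a)=\rd{2^{-d}(\xi+qt)}.
\]
The next table lists these five numbers, for $a=-2,\dots,2$, as $\xi$ runs through its range.
\begin{center}
\small
\begin{tabular}{lrl|lrl}
\multicolumn{3}{c|}{$d=10$} & \multicolumn{3}{c}{$d=11$}\\
$\xi$ & count & values & $\xi$ & count & values\\ \hline
$[-1664,-1537]$ & 128 & $-2,-2,-2,2,2$ & $[-1664,-1539]$ & 126 & $-2,-1,-1,1,2$\\
$[-1536,-770]$ & 767 & $-1,-1,-1,2,2$ & $[-1538,-1025]$ & 514 & $-2,-1,-1,1,3$\\
$[-769,-641]$ & 129 & $-1,-1,-1,3,3$ & $[-1024,-898]$ & 127 & $-2,0,0,1,3$\\
$[-640,-513]$ & 128 & $-1,-1,-1,-1,3$ & $[-897,-384]$ & 514 & $-2,0,0,1,1$\\
$[-512,-384]$ & 129 & $0,0,0,0,3$ & $[-383,-258]$ & 126 & $-2,-2,0,1,1$\\
$[-383,-256]$ & 128 & $-4,0,0,0,3$ & $[-257,256]$ & 514 & $-2,-2,0,2,2$\\
$[-255,254]$ & 510 & $-3,0,0,0,3$ & $[257,383]$ & 127 & $-1,-1,0,2,2$\\
$[255,383]$ & 129 & $-3,0,0,0,4$ & $[384,897]$ & 514 & $-1,-1,0,0,2$\\
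$[384,511]$ & 128 & $-3,0,0,0,0$ & $[898,1023]$ & 126 & $-3,-1,0,0,2$\\
$[512,640]$ & 129 & $-3,1,1,1,1$ & $[1024,1537]$ & 514 & $-3,-1,1,1,2$\\
$[641,768]$ & 128 & $-3,-3,1,1,1$ & $[1538,1664]$ & 127 & $-2,-1,1,1,2$\\
$[769,1535]$ & 767 & $-2,-2,1,1,1$ & & &\\
$[1536,1664]$ & 129 & $-2,-2,2,2,2$ & & &
\end{tabular}
\end{center}

The five values carry the weights $(1,4,6,4,1)/16$. For instance, $g_j=(11z^{-2j}+5z^{2j})/16$ on the first row for $d=10$. Each $\gamma(j)^2$ is thus a weighted mean of at most thirteen rational numbers. Furthermore,
\[
\E z^{JJ'}=\E\Big(\frac{z^J+2+z^{-J}}{4}\Big)^\eta,\qquad\E z^{e_{2,0}}=\Big(\frac{z+2+z^{-1}}{4}\Big)^2<1.05.
\]
Evaluating these sums and rounding upward gives the following upper bounds, together with $g_0=\gamma(0)=1$.
\begin{center}
\begin{tabular}{l|ccc}
 & $k=2$ & $k=3$ & $k=4$\\ \hline
$\gamma(\pm j)$, $j=1,\dots,\eta$ & $1.052,\ 1.224,\ 1.574$ & $1.088,\ 1.398$ & $1.062,\ 1.270$\\
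$\max_xg_{\pm j}(x)$, $j=1,\dots,\eta$ & $1.275,\ 1.807,\ 2.705$ & $1.399,\ 2.272$ & $1.168,\ 1.539$\\
$\E\max_xg_J(x)$ & $1.34$ & $1.36$ & $1.16$\\
$\E\gamma(J)$ & $1.0844$ & $1.0938$ & $1.0648$\\
$\E z^{JJ'}$ & $1.0600$ & $1.0433$ & $1.0433$\\
$M$ & $1.1500$ & $1.1412$ & $1.1110$\\
$\log_2B$ & $-131.0$ & $-155.7$ & $-168.1$
\end{tabular}
\end{center}
The last row follows from $\log_2B\le N\log_2M-\tau\log_2z+\log_21.05$.
\end{proof}

\end{document}
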